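\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Int}{{\mathbb Z}}
\newcommand{\Haus}{{\mathcal H}^{1/2}}
\newcommand{\Tri}{{\mathcal R}}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dem}{\noindent{\bf Proof}\par}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On the local extrema of the multiplicative autocorrelation\\
of the ``fractional part'' function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper concerns the function
$$
A(\lambda):=\int_0^{+\infty}\{t\}\{\lambda t\}\frac{dt}{t^2},\qquad \lambda>0 .
$$
B\'aez-Duarte, Balazard, Landreau and Saias\footnote{{\sc L. B\'aez-Duarte,
M. Balazard, B. Landreau and E. Saias}, {\it \'Etude de l'autocorr\'elation
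multiplicative de la fonction ``partie fractionnaire''}, Ramanujan J. {\bf 9}
(2005), 215--240. We quote the detailed version, arXiv:math/0306251, as [BBLS].}
expanded $A(p/q+t)$ for $|t|\le 1/(2q)$, with an error $O(q^4|t|^3/p)$. Their
expansion shows that $A$ has a strict local maximum at every positive rational
number. Balazard and Martin\footnote{{\sc M. Balazard and B. Martin}, {\it Sur
l'autocorr\'elation multiplicative de la fonction ``partie fractionnaire'' et
une fonction d\'efinie par J. R. Wilton}, arXiv:1305.4395, Th\'eor\`eme 1. These
points are the irrationals for which $\sum(-1)^k(\log q_{k+1})/q_k$ converges,
the $q_k$ being the denominators of the convergents.} later determined the points
where $A$ is differentiable. We prove the following.

\begin{itemize}
\item The expansion comes from an identity valid for all $t>-p/q$. Its
non-elementary part is at most $\frac{\pi^2}{72}\,q^3|t|^3/(p/q+t)$ in modulus,
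and this constant is best possible for every $p/q$. We expand it to all orders
(Proposition \ref{exact}).
\item On every Farey interval in $(0,+\infty)$, $A$ lies strictly below its chord
(Proposition \ref{farey}). {\it The local maximum points of $A$ are exactly the
positive rationals} (Proposition \ref{max}).
\item The local minimum points of $A$ form a dense set of Hausdorff dimension
zero, and {\it each of them has only finitely many partial quotients greater
than $3$}. The local minimum points of all the functions $A(\lambda)-s\lambda$,
$s\in\Real$, together form a set of dimension exactly $1/2$
(Proposition \ref{min}).
\end{itemize}

The statements on local extrema are proved for $A-\psi$, where $\psi$ is any
function of class ${\cal C}^2$. In this generality the bound $3$ is optimal,
already for linear $\psi$, and ``dimension zero'' cannot be replaced by
``countable'' (Propositions \ref{three} and \ref{cantor}). We do not decide
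these last two points for $\psi=0$.

\tableofcontents

\section{The functions $\fhi_n$}

\subsection{Definition and special values}

Let $B_n$ be the periodic Bernoulli functions and $\tau$ the divisor function.
For $n\ge2$, put\footnote{Cf. [BBLS], \S 7.1.}
$$
\fhi_n(\theta):=\sum_{k\ge1}\frac{B_n(k\theta)}{k^n}
=-n!\sum_{m\ne0}\frac{\tau(|m|)}{(2\pi i m)^n}e^{2\pi i m\theta}.
$$
This function is continuous, has period $1$ and has the parity of $n$. From the
first series,
$$
\kappa:=\fhi_2(0)=\frac{\pi^2}{36},\qquad
\fhi_2(1/4)=-\frac{\pi^2}{288},\qquad
\fhi_2(1/3)=-\frac{5\pi^2}{972},\qquad \fhi_3(0)=0 .
$$
We shall use the notation
$$
c_N:=\frac{2(N-1)!\,\zeta(N)^2}{(2\pi)^N},\qquad
\sigma_n(w):=w+w^2+\dots+w^{n-1}.
$$
Thus $c_N=|\fhi_N(0)|/N$ for even $N$, and $c_2=\kappa/2=\pi^2/72$. Second
derivatives are always taken in the sense of distributions.

\subsection{The functions $\Phi$ and $\Omega_\eps$}

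For $y\ge0$ and $\theta\in\Real$, define the real number
$$
\Phi(y,\theta):=-2\sum_{m\ne0}\frac{\tau(|m|)}{(2\pi i m-y)^2}e^{2\pi i m\theta}.
$$

\begin{prop}\label{Phi}
For $N\ge2$ we have
$$
\Bigl|\Phi(y,\theta)-\sum_{n=2}^{N-1}\frac{2\fhi_n(\theta)}{n}\,
\frac{y^{n-2}}{(n-2)!}\Bigr|\le 2c_N\frac{y^{N-2}}{(N-2)!}.
$$
In particular $|\Phi|\le\kappa$. Moreover
$e^{-y\theta}\Phi(y,\theta)<\Phi(y,0)$ for $y>0$ and $\theta>0$.
\end{prop}
\dem
If $w$ is purely imaginary, then $|1-w|\ge1$, so
$$
\Bigl|\frac1{(1-w)^2}-\sum_{n=2}^{N-1}(n-1)w^{n-2}\Bigr|
=|w|^{N-2}\Bigl|\frac{N-2}{1-w}+\frac1{(1-w)^2}\Bigr|\le (N-1)|w|^{N-2}.
$$
The first assertion follows on taking $w=y/(2\pi i m)$ and summing over $m$.

Next, $e^{-y\theta}\Phi(y,\theta)=\sum_{k\ge1}k^{-2}\beta_{y/k}(k\theta)$, where,
by Poisson's formula,
$$
\beta_y(\theta):=-2e^{-y\theta}\sum_{l\ne0}\frac{e^{2\pi i l\theta}}{(2\pi i l-y)^2}
=\frac{2e^{-y\theta}}{y^2}-2\sum_{n\in\Int,\ n>\theta}(n-\theta)e^{-yn}.
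$$
The function $\beta_y$ is strictly convex between consecutive integers. At the
integers, $\beta_y(n)=e^{-yn}\beta_y(0)$, with
$$
\beta_y(0)=\frac2{y^2}-\frac1{2\sinh^2(y/2)}>0 .
$$
Hence $\beta_y(\theta)<\beta_y(0)$ for all $\theta>0$. \fin

For $\eps\in\Real$ and $v>\max(0,-\eps)$, put
$$
\Omega_\eps(v,\theta):=\int_0^{+\infty}e^{-vy}m_\eps(y)\Phi(y,\theta)\,dy,
\qquad\text{where}\quad m_\eps(y):=\int_0^ye^{-\eps s}ds .
$$

\begin{prop}\label{Omega}
\begin{itemize}
\item[\rm(i)] For $N\ge2$, with $w=v/(v+\eps)$,
$$
\Bigl|\Omega_\eps(v,\theta)-\sum_{n=2}^{N-1}\frac{2\fhi_n(\theta)}{n}\,
\frac{\sigma_n(w)}{v^n}\Bigr|\le2c_N\frac{\sigma_N(w)}{v^N}.
$$
\item[\rm(ii)] For $\rho\in\Real$, we have
$\displaystyle\frac{d^2}{dv^2}\,\Omega_\eps(v,v+\rho)
=\frac{\fhi_2''(v+\rho)}{v(v+\eps)}$.
\item[\rm(iii)] For $\theta>0$, we have
$\Omega_\eps(v+\theta,\theta)<\Omega_\eps(v,0)$.
\item[\rm(iv)] We have
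$|\Omega_\eps(v,\theta)-\Omega_0(v,\theta)|\le\kappa|\eps|/(v^2(v+\eps))$. The
partial derivative $\partial_v\Omega_0(v,\theta)$ is continuous and at most
$2\kappa/v^3$ in modulus.
\end{itemize}
\end{prop}
\dem
The weight $m_\eps$ is positive, and
$$
\int_0^{+\infty}e^{-vy}m_\eps(y)\frac{y^{n-2}}{(n-2)!}\,dy
=\frac{v^{1-n}-(v+\eps)^{1-n}}{\eps}=\frac{\sigma_n(w)}{v^n},
$$
the middle term being read as a limit if $\eps=0$. So (i) and (iii) follow from
Proposition \ref{Phi}. For (ii), note that the second derivative in $v$ of
$e^{-vy}e^{2\pi i m(v+\rho)}/(2\pi i m-y)^2$ is $e^{-vy}e^{2\pi i m(v+\rho)}$.
Integrate against $m_\eps(y)\,dy$ and sum over $m$; the series for $\Omega_\eps$
converges locally uniformly. Finally, (iv) holds because $|\Phi|\le\kappa$ and
$m_\eps-m_0$ has constant sign. \fin

\section{The multiplicative autocorrelation of the ``fractional part'' function}

\subsection{Known properties of $A$}

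Fractions are always in lowest terms, with positive denominator. Given $p/q$, we
denote by $\overline p$ an inverse of $p$ modulo $q$. Put $C:=\log2\pi-\gamma$
and, for $p>0$,
$$
S:=\frac C2-\frac12\log\frac pq-\frac{\pi}{2p}V(q,p),\qquad
V(q,p):=\sum_{k=1}^{p-1}\Bigl\{\frac{kq}p\Bigr\}\cot\frac{k\pi}p .
$$
The next proposition contains all that we assume about $A$.\footnote{[BBLS],
\S\S 9.1, 9.4 and 9.5. Formula (\ref{old}) is the final result there. We use it
only with an error $o(t)$.}

\begin{prop}[B\'aez-Duarte, Balazard, Landreau, Saias]\label{known}
The function $A$ is continuous, $A(\lambda)=\lambda A(1/\lambda)$, and
\begin{equation}\label{Aphi}
A(\lambda)=\frac{\log\lambda+1+C}2+\frac{\fhi_2(\lambda)}{2\lambda}
-\lambda\int_\lambda^{+\infty}\fhi_2(t)\frac{dt}{t^3}.
\end{equation}
For $x=p/q>0$ and $0<|t|\le1/(2q)$, with $\pm$ the sign of $t$,
\begin{equation}\label{old}
A(x+t)=A(x)+St+\frac{|t|}{2p}\bigl(\log(q^2|t|)+C-1\bigr)
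-\frac{q(p+q\pm1)}{4p^2}t^2+O(q^4|t|^3/p).
\end{equation}
\end{prop}

\subsection{Relation between $A''$ and $\fhi_2''$}

The distribution $D:=1+\fhi_2''$ is even and has period $1$.

\begin{prop}\label{modular}
On $(0,+\infty)$ we have $2\lambda A''(\lambda)=D(\lambda)-1-1/\lambda$. For
every fraction $p/q$ we have, on $t\ne0$,\footnote{This is the functional
equation of [BBLS], \S 7.5, differentiated twice. For the modular properties of
$\sum\tau(n)e^{2\pi inz}$ see also {\sc S. Bettin and J. B. Conrey}, {\it Period
functions and cotangent sums}, Algebra Number Theory {\bf 7} (2013), 215--242.}
\begin{equation}\label{Dmod}
D\Bigl(\frac pq+t\Bigr)=\frac1{q|t|}\,D\Bigl(\frac{\overline p}q+\frac1{q^2t}\Bigr).
\end{equation}
\end{prop}
\dem
The first relation is obtained by differentiating (\ref{Aphi}) twice. Since
$A''(\lambda)=\lambda^{-3}A''(1/\lambda)$, it implies
$D(\lambda)=D(1/\lambda)/\lambda$ for $\lambda>0$. This gives (\ref{Dmod}) for
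$q=1$.

Let $q\ge2$, and argue by induction on $q$. By parity and periodicity we may
assume $t>0$ and $0<p<q$. Write $\lambda=p/q+t$ and $1/\lambda=q/p+t'$. Then
$$
\lambda p|t'|=qt,\qquad \frac1{p^2t'}=-\frac1{q^2t}-\frac1{pq}.
$$
If $q\overline q\equiv1\pmod p$, then
$\overline q/p+\overline p/q\equiv1/(pq)\pmod 1$. Therefore
$$
D(\lambda)=\frac{D(1/\lambda)}{\lambda}
=\frac1{\lambda p|t'|}D\Bigl(\frac{\overline q}p+\frac1{p^2t'}\Bigr)
=\frac1{qt}D\Bigl(-\frac{\overline p}q-\frac1{q^2t}\Bigr),
$$
and we conclude by parity. \fin

\subsection{Exact expansion of $A$ about a rational number}

That a modular relation such as (\ref{Dmod}) leads to a complete oscillating
expansion at rational points is a known principle.\footnote{See {\sc J. J.
Duistermaat}, {\it Self-similarity of ``Riemann's nondifferentiable function''},
Nieuw Arch. Wisk. {\bf 9} (1991), 303--337, and \S 4 of {\sc S. D. Miller and W.
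Schmid}, {\it The highly oscillatory behavior of automorphic distributions for
$SL(2)$}, arXiv:math/0402382, whose hypotheses exclude Eisenstein series.} The
function $\Omega_\eps$ supplies the sharp constants, which we need afterwards.

\begin{prop}\label{exact}
Let $x=p/q>0$ and $\lambda=x+t>0$, with $t\ne0$. Let $\pm$ be the sign of $t$,
and put $u=\overline p/q+1/(q^2t)$. Then
$$
A(\lambda)=A(x)+P(t)+R(t),
$$
where
\begin{align*}
P(t)&:=St+\frac{|t|}{2p}\bigl(\log(q^2|t|)+C-1\bigr)
-\frac{p\pm1}{2p}\Bigl(\lambda\log\frac\lambda x-t\Bigr)
+\frac12\Bigl(\log\frac\lambda x-\frac tx\Bigr),\\
R(t)&:=\frac{|t|}{2p}\,\Omega_{\pm1/(pq)}\Bigl(\frac1{q^2|t|},\pm u\Bigr).
\end{align*}
For every $N\ge2$,
\begin{equation}\label{allorders}
\Bigl|R(t)-\frac{|t|}p\sum_{n=2}^{N-1}\sigma_n(x/\lambda)\frac{\fhi_n(u)}n(q^2t)^n\Bigr|
\le c_N\,\sigma_N(x/\lambda)\frac{|t|}p|q^2t|^N .
\end{equation}
In particular,
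$$
|R(t)|\le\frac{\pi^2}{72}\,\frac{q^3|t|^3}{\lambda}.
$$
For each even $N$ and each $p/q$, the constant $c_N$ is best possible.
\end{prop}
\dem
Put $v=1/(q^2|t|)$ and $\eps=\pm1/(pq)$. Then $v/(v+\eps)=x/\lambda>0$ and
$\pm u=v\pm\overline p/q$. For any continuous $F$, the second derivative of
$|t|F(v)$ with respect to $t$ is $v^2F''(v)/|t|$. By direct calculation and
Proposition \ref{Omega}(ii), on $t\neq0$,
\begin{equation}\label{second}
2\lambda P''(t)=\frac1{q|t|}-1-\frac1\lambda,\qquad
2\lambda R''(t)=\frac{\fhi_2''(u)}{q|t|}.
\end{equation}
By Proposition \ref{modular}, the function $A(x+t)-A(x)-P(t)-R(t)$ is therefore
affine on $(-x,0)$ and on $(0,+\infty)$.

Inequality (\ref{allorders}) is Proposition \ref{Omega}(i). Together with
(\ref{old}), it shows that this piecewise affine function is $o(t)$ as $t\to0$.
So it vanishes.

For optimality, apply (\ref{allorders}) with $N+1$ in place of $N$, and let
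$t\to0$ through values for which $u$ is an integer. \fin

For fixed $p/q$, the error term in (\ref{old}) is thus
$$
\frac{q^2(p+2q\pm1)}{12p^3}\,t^3+\frac{q^4}{2p}\,|t|^3\,
\fhi_2\Bigl(\frac{\overline p}q+\frac1{q^2t}\Bigr)+O(t^4).
$$
Its quotient by $t^3$ has no limit on either side of $0$.

\subsection{Behaviour of $A$ on a Farey interval}

\begin{prop}\label{farey}
Let $x=p/q$ and $x'=p'/q'$ be positive fractions with $p'q-pq'=1$. For
$x<\lambda<x'$,
$$
A(\lambda)<\frac{(x'-\lambda)A(x)+(\lambda-x)A(x')}{x'-x}.
$$
\end{prop}
\dem
The interval $(x,x')$ does not contain $1$. The transformation
$F(\lambda)\mapsto\lambda F(1/\lambda)$ fixes $A$ and preserves affine functions
and inequalities. We may therefore assume $x\ge1$, whence $p'\ge2$. Put
$t'=x'-x=1/(qq')$. We must show that
$$
\frac{P(t)+R(t)}t<\frac{P(t')+R(t')}{t'},\qquad 0<t<t' .
$$

Let $v=1/(q^2t)$, $v'=1/(q^2t')=q'/q$ and $\eps=1/(pq)$. Since
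$\overline p\equiv-q'\pmod q$, Proposition \ref{Omega}(iii) gives
$$
2p\,R(t)/t=\Omega_\eps(v,v-v')<\Omega_\eps(v',0)=2p\,R(t')/t'.
$$

For $0<s\le t'$ we have $qs/(x+s)\le qt'/x'=1/p'\le1/2$. By (\ref{second}),
$$
tP'(t)-P(t)=\int_0^t\frac{1-qs-qs/(x+s)}{2q(x+s)}\,ds
\ge\int_0^t\frac{1/2-qs}{2q(x+s)}\,ds
\ge\int_0^t\frac{1/2-qs}{2p+1}\,ds\ge0,
$$
because $t\le1/q$. So $P(t)/t$ is nondecreasing on $(0,t']$. \fin

\section{The functions $g_\rho$}

\subsection{Definition and first estimates}

The following functions describe $A$ at scale $q^{-2}$ around $p/q$. Put
$z_0:=e^{-C}=0.283466\dots$ and
$$
h(z):=z(\log z+C-1)+z_0,\qquad z\ge0 .
$$
The function $h$ is convex, and its minimum $0$ is attained at $z_0$. For
$\rho\in\Real$, define $g_\rho(0):=z_0$ and
$$
g_\rho(z):=h(|z|)+|z|\,\Omega_0\bigl(1/|z|,\pm(\rho+1/z)\bigr),\qquad z\ne0,
$$
where $\pm$ is the sign of $z$. This function is continuous in $(\rho,z)$, has
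period $1$ in $\rho$, and satisfies $g_\rho(-z)=g_{-\rho}(z)$. Since
$4c_3<0.0933$ and $6c_4<0.0542$, Proposition \ref{Omega}(i) gives
\begin{align}
|g_\rho(z)-h(|z|)|&\le\kappa|z|^3,\label{g2}\\
\bigl|g_\rho(z)-h(|z|)-|z|^3\fhi_2(\rho+1/z)\bigr|&\le0.0933\,z^4,\label{g3}\\
\bigl|g_\rho(z)-h(|z|)-\kappa|z|^3\bigr|&\le0.0542\,|z|^5
\qquad\text{if }\rho+1/z\in\Int .\label{g4}
\end{align}

\begin{prop}\label{num}
For every $\rho$, the following hold.
\begin{itemize}
\item[\rm(i)] There are $w_-<0<w_+$ with $0.26<|w_\pm|<0.31$ and
$g_\rho(w_\pm)<0.00075$.
\item[\rm(ii)] $g_\rho(z)>0.002$ for $|z|\le0.23$, and
$\int_{-0.23}^{0.23}g_\rho>0.039$.
\item[\rm(iii)] $g_\rho(z)>0.0036+0.2\,(|z|-0.4)$ for $0.4\le|z|\le1.1$.
\item[\rm(iv)] $g_\rho(z)>-0.0071$ for $|z|\le2$.
\end{itemize}
\end{prop}
\dem
For (i), choose $1/|w_\pm|$ in $[3.3,3.8]$ so that $\rho+1/w_\pm$ is congruent to
$1/4$ modulo $1/2$. Since $\fhi_2(1/4)+0.0933/3.3<0$, (\ref{g3}) gives
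$g_\rho(w_\pm)<h(|w_\pm|)$. Now $h$ is convex, $h(1/3.3)=0.000660\dots$ and
$h(1/3.8)=0.000745\dots$

By (\ref{g2}), $g_\rho(z)\ge h_1(|z|)$, where $h_1(z):=h(z)-\kappa z^3$. We have
$h_1'(z)=\log z+C-3\kappa z^2$, and the following rounded values.
$$
\begin{array}{c|ccccc}
z&0.23&0.306&0.4&1.1&2\\ \hline
h_1(z)&0.00206&-0.00698&0.00367&0.31013&-0.00216\\
h_1'(z)&&-0.0005&0.2128&0.3608&
\end{array}
$$
The function $h_1$ decreases on $[0,z_0]$, and $\int_0^{0.23}h_1=0.0198\dots$,
which gives (ii). The function $h_1'$ is concave, hence greater than $0.2$ on
$[0.4,1.1]$, which gives (iii). On $[0,0.4]$, $h_1$ is convex and lies above its
tangent at $0.306$; on $[1.1,2]$ it is concave. With (iii), this gives (iv). \fin

\subsection{Affine minorants of $g_\rho$}

In this subsection, a {\bf minorant} of $g_\rho$ is an affine function $\ell$
such that $\ell\le g_\rho$ on $[-1.1,1.1]$.

\begin{prop}\label{wells}
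Let $\ell$ be a minorant of $g_\rho$, and let $T$ be the set of
$z\in[-1.1,1.1]$ where $g_\rho(z)-\ell(z)\le10^{-4}$. Then $T$ does not meet
$[-0.23,0.23]$. If $T$ has points of both signs, then $T\subset(-0.4,0.4)$.
\end{prop}
\dem
We have $\ell<0.00075$ on $[w_-,w_+]$, so the first assertion follows from
Proposition \ref{num}(ii). Suppose $T$ contains a negative point $z_-$. Then
$\ell(z_-)>-0.0072$ and $w_+-z_->0.49$. The slope of $\ell$ is thus less than
$0.00795/0.49<0.017$. For $0.4\le z\le1.1$ we get
$$
\ell(z)<0.00075+0.017\,(z-0.26)<0.0032+0.017\,(z-0.4),
$$
so $z\notin T$ by Proposition \ref{num}(iii). The other side is symmetric. \fin

For $\delta>0$, let $\Tri_\delta$ be the set of $\rho\in[0,1]$ for which some
minorant equals $g_\rho$ at three points $z_1<z_2<z_3$ of $[-1.1,1.1]$, with
$z_1<0<z_3$ and mutual distances at least $\delta$.

\begin{prop}\label{triple}
The set $\Tri_\delta$ is finite.
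\end{prop}
\dem
We first calculate a derivative in $\rho$. For $u\ne\rho$, with $\pm$ the sign of
$u-\rho$, put
$$
M(\rho,u):=(u-\rho)\,g_\rho\Bigl(\frac1{u-\rho}\Bigr)
=\pm\bigl(C-1-\log|u-\rho|+\Omega_0(|u-\rho|,\pm u)\bigr)+z_0(u-\rho).
$$
By Proposition \ref{Omega}(iv), $\partial_\rho M$ is continuous and, as $z\to0$,
$$
G(z):=z\,(\partial_\rho M)(\rho,\rho+1/z)=-z_0z+O(z^2).
$$
By Proposition \ref{Omega}(ii), $\partial_u^2M=\pm D(u)/(u-\rho)^2$, so that
$\partial_u^2\partial_\rho M=2(u-\rho)^{-1}\partial_u^2M$. As
$g_\rho(z)=zM(\rho,\rho+1/z)$, this says that $G''=2zg_\rho''$ on $z\ne0$. Hence
\begin{equation}\label{G}
G(z)=2zg_\rho(z)-4\int_0^zg_\rho+z_0z ,
\end{equation}
since the two sides have the same second derivative on $z\neq0$ and differ by
$o(z)$ at $0$.

Suppose that $\Tri_\delta$ is infinite. By compactness, there are
$\rho_j\in\Tri_\delta$ tending to some $\rho$, with $\rho_j\ne\rho$, whose
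minorants $\ell_j$ and contact points $z_{i,j}$ converge to a minorant $\ell$ of
$g_\rho$ and contact points $z_1<z_2<z_3$. By Proposition \ref{wells},
$z_1<0<z_3$ and $0.23<|z_i|<0.4$. The functions
$$
L(u):=(u-\rho)\,\ell\Bigl(\frac1{u-\rho}\Bigr),\qquad
L_j(u):=(u-\rho_j)\,\ell_j\Bigl(\frac1{u-\rho_j}\Bigr)
$$
are affine. Consider
$$
\Delta_j(u):=\bigl(M(\rho_j,u)-L_j(u)\bigr)-\bigl(M(\rho,u)-L(u)\bigr).
$$
For large $j$, we have $z_i\Delta_j\ge0$ at $u_i:=\rho+1/z_i$, and
$z_i\Delta_j\le0$ at $\rho_j+1/z_{i,j}$. So $\Delta_j$ has three zeros, tending
to $u_1,u_2,u_3$. At these zeros, the second divided difference of
$$
u\mapsto\frac{M(\rho_j,u)-M(\rho,u)}{\rho_j-\rho}
$$
vanishes. In the limit, $\partial_\rho M(\rho,\cdot)$ agrees with an affine
function at $u_1,u_2,u_3$. Equivalently, $G$ agrees with an affine function at
$z_1,z_2,z_3$.

Put $H:=g_\rho-\ell$. It is nonnegative on $[z_1,z_3]$ and vanishes at each
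$z_i$. By (\ref{G}),
$$
G(z)=2zH(z)-4\int_0^zH+\bigl(z_0-2\ell(0)\bigr)z .
$$
Consequently {\it $H$ has the same mean value on $[z_1,z_2]$ and on
$[z_2,z_3]$}.

One of these intervals contains $[-0.23,0.23]$ and has length less than $0.8$. By
Proposition \ref{num}(i) and (ii), the mean of $H$ on it exceeds
$$
(0.039-0.46\times0.00075)/0.8>0.048 .
$$
The other interval does not contain $0$. On it, $\ell$ is the chord of $g_\rho$
and $h(|z|)$ is convex, so (\ref{g2}) gives $H\le2\kappa(0.4)^3<0.036$. This is a
contradiction. \fin

\section{Local extrema of $A$}

In this section $\psi$ is a real function of class ${\cal C}^2$ on
$(0,+\infty)$, and
$$
f:=A-\psi .
$$
Implied constants may depend on $\psi$, and on a compact subset of $(0,+\infty)$
containing the points considered. For an irrational $\lambda$, we denote by $a_n$
its partial quotients and by $x_n=p_n/q_n$ its convergents.

\subsection{Change of scale}

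\begin{prop}\label{scale}
For $x=p/q$ with $q$ large, there is an affine function $\ell_x$ such that
$$
2pq^2f(x+z/q^2)=\ell_x(z)+g_{\overline p/q}(z)+O(z^2/q),\qquad|z|\le2 .
$$
\end{prop}
\dem
Take $t=z/q^2$ in Proposition \ref{exact}. The last two terms of $P(t)$ are
$O(t^2)$, as is $\psi(x+t)-\psi(x)-\psi'(x)t$. By Proposition \ref{Omega}(iv), so
is the effect on $R(t)$ of replacing $\Omega_{\pm1/(pq)}$ by $\Omega_0$. \fin

\begin{prop}\label{bad}
Let $c>0$, and suppose that $|\lambda-p/q|\ge c/q^2$ for all fractions $p/q$.
Then $f$ is differentiable at $\lambda$, and\footnote{The differentiability is a
case of the theorem of Balazard and Martin. For the corresponding exponent of the
Brjuno function, see {\sc S. Jaffard and B. Martin}, {\it Multifractal analysis
of the Brjuno function}, Invent. Math. {\bf 212} (2018), 109--132.}
$$
f(y)-f(\lambda)-f'(\lambda)(y-\lambda)\ll_c|y-\lambda|^{3/2}
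$$
for $|y-\lambda|$ small enough, uniformly in $\lambda$.
\end{prop}
\dem
We have $2q_{n-1}\le q_{n+1}\le q_n/c$. By Proposition \ref{scale}, for large
$n$ there is an affine $L_n$ with $f(y)-L_n(y)\ll q_n^{-3}$ for
$|y-\lambda|\le q_n^{-2}$. So $L_{n+1}-L_n$ has value $O(q_n^{-3})$ at $\lambda$
and slope $O_c(q_n^{-1})$. By summation, $L_n$ tends to an affine function $L$,
and $f(y)-L(y)\ll_c q_n^{-3}$ for $|y-\lambda|\le q_n^{-2}$. It remains to choose
$n$ with $q_{n+1}^{-2}<|y-\lambda|\le q_n^{-2}$. \fin

\subsection{Local maxima}

\begin{prop}\label{max}
The function $f$ has a local maximum at $\lambda>0$ if and only if $\lambda$ is
rational. All its local maxima are strict.
\end{prop}
\dem
At a rational point, the term $|t|\log|t|/(2p)$ in (\ref{old}) dominates and gives
a strict local maximum.

Let $\lambda$ be irrational. For $\psi=0$, Proposition \ref{farey} already shows
that $\lambda$ is not a local maximum point. In general, there are infinitely many
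fractions $x=p/q$ such that $\lambda=x+z/q^2$ with $0<|z|<1/2$. Put
$F(w):=2pq^2f(x+w/q^2)-\ell_x(w)-z_0$, so that $F(0)=0$. By Proposition
\ref{scale} and (\ref{g2}),
$$
\frac{F(z)}{|z|}\le C-1-\log2+\frac\kappa4+O(1/q),\qquad
F(\pm1)\ge C-1-\kappa+O(1/q),
$$
where $\pm$ is the sign of $z$. Since $5\kappa/4<\log2$, we have
$F(z)<|z|F(\pm1)$ for large $q$. Thus $f(\lambda)$ is strictly below the chord of
$f$ between $x$ and $x\pm q^{-2}$, and $f$ exceeds $f(\lambda)$ at one of these
two points. \fin

\subsection{Contact points of the convex minorant}\label{contact}

Let $J$ be an open interval with compact closure in $(0,+\infty)$, and let
$I\subset J$ be a compact interval. Let $\hat f$ be the greatest convex minorant
of $f$ on $J$, and put
$$
K=K(I,J):=\{\lambda\in I:\ f(\lambda)=\hat f(\lambda)\}.
$$
This set is compact. A point $\lambda\in I$ belongs to it if and only if some
affine function $L_\lambda$ satisfies $L_\lambda\le f$ on $J$ and
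$L_\lambda(\lambda)=f(\lambda)$. By Proposition \ref{max}, applied to
$f-L_\lambda$, the set $K$ contains no rational number.

\begin{prop}\label{transfer}
There is a number $Q$ with the following property. Let $x=p/q$, with $q\ge Q$, be
at distance at most $2/q^2$ from $I$, and let $L$ be affine with $L\le f$ on $J$.
Then the conclusions of Proposition \ref{wells} hold for the set
$$
\{z\in[-1.1,1.1]:\ pq^2(f-L)(x+z/q^2)\le10^{-5}\}.
$$
In particular,
\begin{equation}\label{dio}
|\lambda-p/q|>0.23/q^2\qquad(\lambda\in K,\ q\ge Q).
\end{equation}
\end{prop}
\dem
Let $Q$ be large and $|z|\le1.1$. Then $x+z/q^2\in J$. By Proposition
\ref{scale}, $2pq^2(f-L)(x+z/q^2)$ differs by at most $10^{-5}$ from
$g_{\overline p/q}(z)-\ell(z)$, for some affine $\ell$. Apply Proposition
\ref{wells} to the minorant $\ell-10^{-5}$. For (\ref{dio}), take $L=L_\lambda$.
\fin

The set $K$ is at a positive distance from the fractions with denominator less
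than $Q$. So Proposition \ref{bad} applies on $K$ with a single constant $c$, and
$L_\lambda$ is the tangent to $f$ at $\lambda$.

Put $\eta:=10^{-6}/\sup J$. Call a compact set $E\subset K$ {\bf flat} if
$$
f(\lambda')-L_\lambda(\lambda')\le\eta\,|\lambda'-\lambda|^{3/2}
\qquad(\lambda,\lambda'\in E).
$$

\begin{prop}\label{split}
Let $E$ be flat, with at least two points, and let $x=p/q$ be a fraction of least
denominator in $[\min E,\max E]$. If the diameter of $E$ is small enough in terms
of $f$, $I$ and $J$, then
$$
0.23<q^2|\lambda-x|<0.4\qquad(\lambda\in E).
$$
\end{prop}
\dem
As $K$ is compact and has no rational point, $q$ is large when the diameter of
$E$ is small. The set $E$ has points on both sides of $x$. Let $p'/q'$ be either
neighbour of $x$ in the Farey series of order $q$. Then $q'<q$, so the points of
$E$ on that side of $x$ lie between $x$ and $p'/q'$. In particular $p'/q'$ is
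within $1/q$ of $K$, and we may assume $q'\ge Q$. For these points $\lambda$,
(\ref{dio}) gives
$$
q^2|\lambda-x|\le\frac q{q'}-0.23\Bigl(\frac q{q'}\Bigr)^2\le\frac1{0.92}<1.1 .
$$
Fix $\lambda\in E$. For all $\lambda'\in E$ we now have
$pq^2(f-L_\lambda)(\lambda')\le(2.2)^{3/2}\eta x<10^{-5}$, and Proposition
\ref{transfer} applies. \fin

To such a set $E$ we attach a tree. Its root is $x$, and we write $E_x:=E$. The
point $x$ cuts $E_x$ into two nonempty flat sets. Each of them is either a single
point, or has its own fraction $x'=p'/q'$ of least denominator. In the second case
we call it $E_{x'}$, call $x'$ a child of $x$, and continue. Every descendant $x'$
of a node $x$ satisfies
\begin{equation}\label{desc}
\frac1{qq'}\le|x'-x|<\frac{0.4}{q^2},\qquad\text{whence}\quad q'>2.5\,q .
\end{equation}

Let $\Haus$ denote Hausdorff measure in dimension $1/2$.

\begin{prop}\label{half}
We have $\Haus(K)<+\infty$.
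\end{prop}
\dem
By (\ref{desc}), a flat set of small diameter is covered, for every $n$, by $2^n$
sets of diameter at most $2.5^{-2n}$. Hence $\Haus(E)=0$ for every flat set $E$.

Let $\mu$ be the positive measure $\hat f''$; it is finite on a neighbourhood of
$I$. For large $k$, let $Z_k$ be the set of $\lambda\in K$ such that
$$
\mu\bigl((\lambda-d,\lambda+d)\bigr)\le\eta\,d^{1/2}\qquad(0<d\le1/k).
$$
This set is compact. For $\lambda,\lambda'\in K$ we have
$$
f(\lambda')-L_\lambda(\lambda')=\hat f(\lambda')-L_\lambda(\lambda')
\le|\lambda'-\lambda|\;\mu([\lambda,\lambda']),
$$
where $[\lambda,\lambda']$ is the segment joining the two points. So the compact
subsets of $Z_k$ of diameter less than $1/k$ are flat, and $\Haus(Z_k)=0$.

Every point of $K\setminus\bigcup_kZ_k$ is the centre of intervals of arbitrarily
small radius $d$ and measure greater than $\eta d^{1/2}$. For a disjoint family of
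such intervals, $\sum d^{1/2}$ is bounded. By Vitali's covering lemma,
$\Haus(K\setminus\bigcup_kZ_k)$ is finite. \fin

\begin{prop}\label{zero}
Let $L$ be affine, with $L\le f$ on $J$. The set
$\{\lambda\in I: f(\lambda)=L(\lambda)\}$ is empty or has upper box dimension
zero.
\end{prop}
\dem
This set is flat. It is enough to treat a compact piece $E$ of small diameter,
with its tree. Fix $N\ge3$. Call a node $x=p/q$ {\bf short} if it has a child with
denominator at most $Nq$, and put $\delta:=0.46/N^2$.

{\it If $x=p/q$ is short and $q$ is large, then $\overline p/q$, reduced to
$[0,1)$, is as close as we wish to a point of $\Tri_\delta$.} Indeed, $E_x$
contains a point on each side of that child, and a point on the other side of $x$.
In the coordinate $z=q^2(\lambda-x)$, Proposition \ref{split} shows that these
three points satisfy $0.23<|z|<0.4$ and have mutual distances at least $\delta$.
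By Proposition \ref{scale},
$$
0\le 2pq^2(f-L)(x+z/q^2)=g_{\overline p/q}(z)-\ell(z)+O(1/q),\qquad|z|\le1.1,
$$
with $\ell$ affine. The middle expression vanishes at the three points, so the
coefficients of $\ell$ are bounded. Hence every limit point of $\overline p/q$,
along short nodes with $q\to\infty$, lies in $\Tri_\delta$.

Now let $X\ge 2$, and let $x=p/q$ be any node with $q$ large in terms of $N$ and
$X$. {\it The number of its short descendants $x'=p'/q'$ with $q'\le Xq$ is
$O_N(\log X)$.} To see this, write $ap'-bq'=1$ with $0\le a<q'$, and choose
$\rho\in\Tri_\delta$ with $|a/q'-\rho|<X^{-4}/10$. Put
$$
n:=p'q-pq',\qquad j:=bq-ap .
$$
Then $na-jq'=q$ and $nb-jp'=p$, so $n$ and $j$ are coprime. By (\ref{desc}),
$0<|n|<0.4\,q'/q<X$. Therefore
\begin{equation}\label{leg}
\Bigl|n\rho-j-\frac q{q'}\Bigr|<\frac1{10X^3},\qquad\text{and so}\quad
|n\rho-j|<\frac1{2|n|}.
\end{equation}
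By Legendre's theorem, $j/n$ is a convergent of $\rho$. As $\Tri_\delta$ is
finite by Proposition \ref{triple}, there are $O_N(\log X)$ possible triples
$(\rho,n,j)$. Finally $x'-x=(n/q^2)(q/q')$. By (\ref{leg}), two descendants with
the same triple differ by less than $(Xq)^{-2}$, so they are equal.

Consider the finite tree formed by $x$ and its descendants with denominator at
most $Xq$, and let $\nu$ be its number of nodes. Deleting the short nodes leaves
$O_N(\log X)$ subtrees. In each of them the denominator is multiplied by more than
$N$ along every edge, so each has at most $2^{1+\log X/\log N}$ nodes. Since
$\log2<1$, we can fix $X$, in terms of $N$, so that $\nu+1\le X^{1/\log N}$.

Thus, for every node with $q$ large, $E_x$ is a union of at most $X^{1/\log N}$
sets, each a point or a set $E_{x'}$ with $q'>Xq$. By iteration, $E_x$ is covered
for every $m$ by at most $X^{m/\log N}$ sets of diameter at most $X^{-2m}$. The
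set $E$ is a finite union of points and of such sets $E_x$. Its upper box
dimension is therefore at most $1/(2\log N)$, and $N$ is arbitrary. \fin

\subsection{Local minima}

Part (iii) of the next proposition is a deterministic counterpart of Sinai's
theorem on the convex hull of integrated Brownian motion.\footnote{{\sc Ya. G.
Sinai}, {\it Statistics of shocks in solutions of inviscid Burgers equation},
Comm. Math. Phys. {\bf 148} (1992), 601--621. Deducing the lower bound from a
H\"older estimate is a known argument in that subject.}

\begin{prop}\label{min}
Let ${\cal M}(f)$ be the set of points where $f$ has a local minimum, strict or
not.
\begin{itemize}
\item[\rm(i)] Every $\lambda\in{\cal M}(f)$ is irrational, and $a_n\le3$ for all
large $n$. Moreover $f'(\lambda)=0$, and $f(y)-f(\lambda)=O(|y-\lambda|^{3/2})$ as
$y\to\lambda$.
\item[\rm(ii)] The set ${\cal M}(f)$ is dense in $(0,+\infty)$. Its Hausdorff and
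packing dimensions are zero.
\item[\rm(iii)] Put $f_s(\lambda):=f(\lambda)-s\lambda$. In every nonempty open
subinterval of $(0,+\infty)$, the set $\bigcup_{s\in\Real}{\cal M}(f_s)$ has
positive and $\sigma$-finite $\Haus$ measure, hence Hausdorff dimension $1/2$.
\end{itemize}
\end{prop}
\dem
If $\lambda\in{\cal M}(f_s)$, there are intervals $I\subset J$ as in
\S\ref{contact}, with rational endpoints, such that $\lambda\in I$ and
$f_s(\lambda)=\inf_Jf_s$. Then $\lambda\in K(I,J)$.

(i) By (\ref{dio}), for large $n$,
$$
a_{n+1}+[0;a_{n+2},a_{n+3},\dots]+[0;a_n,\dots,a_1]
=\frac1{q_n^2|\lambda-x_n|}<\frac1{0.23}<4.35 .
$$
So $a_n\le4$ for large $n$. Both brackets are then at least $1/5$, whence
$a_{n+1}\le3$. The rest follows from Proposition \ref{bad}.

(ii) By Proposition \ref{zero}, with $L$ the constant $\inf_Jf$, the set
${\cal M}(f)$ is contained in a countable union of sets of upper box dimension
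zero. By Proposition \ref{max}, the minimum of $f$ on a segment with rational
endpoints is attained at an interior point. This gives density.

(iii) The measure is $\sigma$-finite by Proposition \ref{half}. Let $J$ have
rational endpoints. For each $s$, the minimum of $f_s$ on $\overline J$ is attained
at an interior point, where $f'=s$. So for some compact interval $I\subset J$, the
image of $K=K(I,J)$ under $f'$ has positive outer Lebesgue measure.

Let $\lambda<\lambda'$ be points of $K$, with $d=\lambda'-\lambda$ small. We have
$L_{\lambda'}(\lambda')\ge L_\lambda(\lambda')$ and, by Proposition \ref{bad},
$$
L_{\lambda'}(\lambda'+d)\le f(\lambda'+d)\le L_\lambda(\lambda'+d)+O(d^{3/2}).
$$
Hence $0\le f'(\lambda')-f'(\lambda)\ll d^{1/2}$. The measure of $f'(K)$ is
therefore $O(\Haus(K))$, and $\Haus(K)>0$. \fin

\subsection{Optimality}

The number $3$ in Proposition \ref{min} cannot be lowered, even if $\psi$ is
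required to be linear.\footnote{For comparison, the Brjuno function attains its
minimum at the golden section ({\sc M. Balazard and B. Martin}, {\it Sur le
minimum de la fonction de Brjuno}, arXiv:2002.04471), and has a local minimum at
every noble number ({\sc A. Bakhtawar, C. Carminati and S. Marmi}, {\it Global and
local minima of $\alpha$-Brjuno functions}, arXiv:2401.17679).}

\begin{prop}\label{three}
Let $\lambda>0$ be irrational, with $a_n=3$ for all large $n$. Then
$y\mapsto f(y)-f'(\lambda)y$ has a strict local minimum at $\lambda$.
\end{prop}
\dem
Let $r:=(\sqrt{13}-3)/2=0.302775\dots$, so that $r^2+3r=1$ and
$q_n/q_{n+1}\to r$. Put $g:=g_{-r}$ and
$$
F(y):=f(y)-f(\lambda)-f'(\lambda)(y-\lambda),\qquad
H_n(z):=2p_nq_n^2\,F\bigl(x_n+(-1)^nz/q_n^2\bigr).
$$
By Proposition \ref{bad}, the functions $H_n$, for large $n$, are uniformly
bounded on $[-2,2]$. We have $\overline{p_n}\equiv(-1)^{n-1}q_{n-1}\pmod{q_n}$. So
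Proposition \ref{scale} gives
$$
H_n=g-\ell_n+o(1)\quad\text{uniformly on }[-2,2],
$$
where the $\ell_n$ are affine, with bounded coefficients.

The coordinates $z$ of the points $x_n$, $x_{n+1}$, $x_{n+2}$ and $\lambda$ tend
to $0$, $r$, $3r^2$ and $1/\sqrt{13}=0.2773\dots$ With $b_n:=H_n(0)$, it follows
that
\begin{gather*}
\ell_n(0)=z_0-b_n+o(1),\qquad \ell_n(r)=g(r)-r^3b_{n+1}+o(1),\\
\ell_n(3r^2)=g(3r^2)-r^6b_{n+2}+o(1).
\end{gather*}
Since $\ell_n(3r^2)=r^2\ell_n(0)+3r\ell_n(r)$, we get
$$
b_n+3r^2b_{n+1}-r^4b_{n+2}=(1+3r^2-r^4)\,b+o(1),\qquad
b:=\frac{z_0+r^{-2}\bigl(3r\,g(r)-g(3r^2)\bigr)}{1+3r^2-r^4}.
$$
The sequence $b_n$ is bounded and $3r^2+r^4<1$, so $b_n\to b$. Hence $\ell_n$
tends to the affine function $\ell$ with $\ell(0)=z_0-b$ and
$\ell(r)=g(r)-r^3b$.

At $z=r$ and $z=3r^2$, the quantity $-r+1/z$ equals $3$ and $10/3$ respectively.
We have the rounded values
$$
h(r)\approx0.000643,\quad\kappa r^3\approx0.007610,\quad
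h(3r^2)\approx0.000127,\quad(3r^2)^3\fhi_2(1/3)\approx-0.001056 .
$$
Also $0.0542\,r^5<0.00014$ and $0.0933\,(3r^2)^4<0.000534$. By (\ref{g4}) and
(\ref{g3}),
$$
0.0081<g(r)<0.0084,\qquad-0.00147<g(3r^2)<-0.00039 .
$$
This gives $0.2905<b<0.3022$, and then
$$
-0.019<\ell(0)<-0.007,\qquad|\ell(r)|<0.0004,\qquad0.02<\ell'<0.065 .
$$
So $\ell<-0.0071$ on $[-2,-0.23]$, $\ell<0.0004$ on $[-0.23,0.23]$, and
$\ell(z)<0.011+0.065\,(z-0.45)$ on $[0.45,1.1]$. By Proposition \ref{num},
$g-\ell$ is positive on $[-2,0.23]\cup[0.45,1.1]$. The same is then true of $H_n$
for large $n$.

For large $n$, we have thus shown that $F(y)>0$ in two cases:
\begin{align*}
0.048\le q_n^2|y-\lambda|\le2.27,&\quad\text{$y$ on the same side of $\lambda$ as $x_n$};\\
0.173\le q_n^2|y-\lambda|\le0.82,&\quad\text{$y$ on the other side}.
\end{align*}
On a given side of $\lambda$, the two cases alternate with the parity of $n$.
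Consecutive intervals overlap, because $0.82\,r^2>0.048$ and $2.27\,r^2>0.173$.
They therefore cover a punctured neighbourhood of $\lambda$. \fin

Likewise, Proposition \ref{min}(ii) cannot be strengthened to countability.

\begin{prop}\label{cantor}
There is a function $\psi$ of class ${\cal C}^\infty$ such that
${\cal M}(A-\psi)$ is uncountable.
\end{prop}
\dem
Suppose that $\psi$ is smooth, and that $f=A-\psi$ is nonnegative on $[1,2]$, with
finitely many zeros there, all interior. Let $\lambda$ be one of them, and let
$U\subset(1,2)$ be a compact interval around $\lambda$ containing no other zero.
Fix a smooth function $\chi$ with values in $[0,1]$, supported in $U$ and equal to
$1$ near $\lambda$.

Let $m(s)$ be the minimum of $f(y)-s(y-\lambda)$ on $U$. As $s\to0^+$, $m(s)$
tends to $0$ and the minimum points tend to $\lambda$. By Proposition
\ref{min}(i), for small $s>0$ they are irrational and satisfy $f'=s$, so they
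differ from $\lambda$. If the minimum point were unique for all small $s\ge0$, it
would be a continuous, nonconstant function of $s$ with irrational values, which is
impossible. So there are arbitrarily small $s>0$ with two minimum points
$\lambda'\ne\lambda''$. For such $s$, the function
$$
f(y)+\chi(y)\bigl(s(y-\lambda')^2(y-\lambda'')^2-s(y-\lambda)-m(s)\bigr)
$$
is nonnegative on $[1,2]$, and its zeros in $U$ are exactly $\lambda'$ and
$\lambda''$. The correction is as small as we wish in any ${\cal C}^n$ norm.

Start from $f(y)=A(y)-A(\lambda)+(y-\lambda)^2$, where $\lambda$ minimises $A$ on
$[1,2]$. At step $n$, split every zero in this way. Use disjoint intervals $U$,
each contained in the interior of its parent interval, and a total correction of
${\cal C}^n$ norm at most $2^{-n}$. The limit has the form $A-\psi$ with $\psi$
smooth, and it is nonnegative on $[1,2]$. It has a zero in the intersection of
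each nested sequence of intervals $U$, and these intersections are uncountably
many and disjoint. \fin

Two questions on $A$ itself remain open here: whether all its local minima are
strict, which would make ${\cal M}(A)$ countable, and whether some point of
${\cal M}(A)$ has infinitely many partial quotients equal to $3$.

\end{document}
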